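\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\title[A short proof for directed trap models]{A short proof of the scaling limit and of aging for directed trap models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{directed trap model, occupation time, stable subordinator, aging, arcsine law}
\subjclass[2020]{primary 60K37, 60G52, 60F17; secondary 82D30}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
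Zindy proved that the biased trap model on $\Z$ with heavy-tailed depths converges, after rescaling, to an inverse stable subordinator, and that it ages according to the generalized arcsine law. We give a short, self-contained proof of both theorems. The first follows from the ergodic theorem for total occupation times. For the second, a computation at a single site bounds from below the probabilities of an event and of its complement, and the two bounds add up to one.\par}

\bigskip

\section{Introduction}

A system \emph{ages} when the time it needs to change its state is comparable to the time for which it has already evolved. Bouchaud's \emph{trap model} \cite{bouchaud} is the basic example: a random walk is held at each site for an exponential time whose mean, the depth of the site, is random and heavy-tailed. Without drift, the scaling limit is a singular diffusion on $\Z$ \cite{fin} and the fractional kinetics process on $\Z^d$, $d\ge2$ \cite{bc07}. Ben Arous and \v Cern\'y \cite{bc08} showed that on many graphs aging is described by the generalized arcsine law.

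The model on $\Z$ with a constant drift was solved by Zindy \cite{zindy}, who obtained the scaling limit and the arcsine law recalled in Section~\ref{s:results}. His proof isolates the deep traps, shows that they are far apart and that the remaining sites take negligible time, uses a version of Dynkin's renewal theorem for triangular arrays, and localizes the walk in the last deep trap it has found. Cabezas \cite{cabezas} adapted this method to the scaling limit with vanishing drift. Gantert, M\"orters and Wachtel \cite{gmw} gave another proof of the scaling limit, also allowing a vanishing drift. They compute Laplace transforms of hitting times given the local times of the walk, and then establish a covariance bound, asymptotic independence of increments and tightness. Their aging results concern a different correlation function. Fontes and Mathieu \cite{fm} proved aging results for general transient walks by coupling the depths met by the walk with a stable subordinator.

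Here we prove both of Zindy's theorems, under his assumptions, using only textbook facts. For the scaling limit, we condition on the walk as in \cite{gmw}, a device that goes back to the random scenery of Kesten and Spitzer \cite{ks}. We first replace hitting times by total occupation times, as Dolgopyat and Goldsheid \cite[Lemma~2.1]{dg} do for random walks in random environment. One application of the ergodic theorem then gives all finite-dimensional limits, and the classical inversion of monotone functions (see \cite{whitt}) gives uniform convergence.

The main simplification concerns aging. We split the events $\{X_t=X_{th}\}$ and $\{X_t\ne X_{th}\}$ according to the site $x$ occupied at time $t$. The hitting time of $x$ is exactly independent of the depth of $x$, so each term has an explicit asymptotic lower bound. By Fatou's lemma these bounds can be summed over $x$. The two sums add up to one, hence both are sharp. We therefore never have to estimate the contribution of shallow traps, to separate deep traps from each other, or to appeal to renewal theory. The computation is a discrete analogue of the first-passage formula for subordinators \cite[Chapter~III]{bertoin}, and the final step is the one behind Scheff\'e's lemma. We are not aware of an earlier use of this argument for trap models.

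Section~\ref{s:results} defines the model and states the theorems. Section~\ref{s:prelim} contains four short lemmas. We prove the scaling limit in Section~\ref{s:scaling} and aging in Section~\ref{s:aging}.

\section{Notations and main results}\label{s:results}

Fix $0<\varepsilon\le1/2$ and $0<\alpha<1$, and put $p:=\frac12+\varepsilon$, $q:=\frac12-\varepsilon$ and $v:=p-q=2\varepsilon$. The depths $\tau=(\tau_x)_{x\in\Z}$ are positive i.i.d.\ random variables with
\begin{equation}\label{eq:tail}
\lim_{u\to\infty}u^\alpha\,\P(\tau_0\ge u)=1 .
\end{equation}
Given $\tau$, the \emph{directed trap model} $(X_t)_{t\ge0}$ starts at $0$ and jumps from $x$ to $x+1$ at rate $p/\tau_x$ and to $x-1$ at rate $q/\tau_x$. The probability $\P$ averages over both the depths and the motion.

We use the usual construction of $X$. The \emph{embedded walk} $(Y_i)_{i\ge0}$ starts at $0$ and makes i.i.d.\ steps, equal to $1$ with probability $p$ and to $-1$ with probability $q$. The variables $(\be_i)_{i\ge0}$ are i.i.d.\ exponential with mean one, and $Y$, $(\be_i)$ and $\tau$ are independent. Then
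\[
X_t:=Y_k\quad\text{for } S(k)\le t<S(k+1),\qquad\text{where } S(k):=\sum_{i=0}^{k-1}\tau_{Y_i}\be_i .
\]
Almost surely $Y_k/k\to v>0$. Also $S(k)\to\infty$, since the first visits to $0,1,2,\dots$ last i.i.d.\ positive times.

Let $V_\alpha$ be the subordinator with $\E[\ee^{-\lambda V_\alpha(y)}]=\ee^{-y\lambda^\alpha}$, let $V_\alpha^{-1}(t):=\inf\{y\ge0:V_\alpha(y)>t\}$, and set
\[
v^{\#}:=\frac{\sin(\alpha\pi)}{\alpha\pi}\,v^\alpha .
\]

\begin{theorem}[Zindy \cite{zindy}]\label{t:scaling}
For every $T>0$, as $N\to\infty$,
\[
\big(N^{-\alpha}X_{tN};\ 0\le t\le T\big)\ \Longrightarrow\ \big(v^{\#}V_\alpha^{-1}(t);\ 0\le t\le T\big)
\]
in the space $D([0,T])$ of c\`adl\`ag functions with the uniform topology.
\end{theorem}

As usual, $D([0,T])$ carries the $\sigma$-field generated by the coordinates. The limit has continuous paths, so the statement is equivalent to weak convergence in Skorokhod's $J_1$ topology \cite[Section~15]{billingsley}.

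\begin{theorem}[Zindy \cite{zindy}]\label{t:aging}
For every $h>1$,
\[
\lim_{t\to\infty}\P(X_{th}=X_t)=\frac{\sin(\alpha\pi)}{\pi}\int_0^{1/h}z^{\alpha-1}(1-z)^{-\alpha}\dd z .
\]
\end{theorem}

Throughout, we write
\[
\sigma_y:=V_\alpha(y/v^{\#}),\qquad m:=\Gamma(1+\alpha)\,v^{-\alpha}.
\]
The inverse of $\sigma$ is $v^{\#}V_\alpha^{-1}$, and Euler's reflection formula gives
\begin{equation}\label{eq:const}
\Gamma(1-\alpha)\,m=1/v^{\#}.
\end{equation}

\section{Preliminary estimates}\label{s:prelim}

\subsection{The environment}

\begin{lemma}\label{l:psi}
As $s\downarrow0$, we have $\psi(s):=-\log\E[\ee^{-s\tau_0}]\sim\Gamma(1-\alpha)s^\alpha$.
\end{lemma}

\begin{proof}
We have $1-\E[\ee^{-s\tau_0}]=\int_0^\infty\ee^{-u}\,\P(\tau_0\ge u/s)\dd u$. By \eqref{eq:tail}, the function $s^{-\alpha}\P(\tau_0\ge u/s)$ tends to $u^{-\alpha}$ and is bounded by a constant times $u^{-\alpha}$. Dominated convergence concludes.
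\end{proof}

\subsection{The embedded random walk}

For an integer $x\ge0$, let $\zeta_x$ and $\zeta'_x$ be the indices of the first and last visits of $Y$ to $x$. Both are almost surely finite. Define
\[
H_x:=S(\zeta_x),\qquad
L_x:=\sum_{i\ge0}\be_i\one_{\{Y_i=x\}},\qquad
Q_x:=\sum_{i=\zeta_x}^{\zeta'_x}\tau_{Y_i}\be_i\one_{\{Y_i\ne x\}} .
\]
Thus $X$ reaches $x$ at time $H_x$, spends a total time $\tau_xL_x$ there, and spends the finite time $Q_x$ elsewhere between its first and last visits to $x$.

\begin{lemma}\label{l:structure}
\begin{enumerate}
\item[(i)] The sequence $(L_x)_{x\ge0}$ is stationary, ergodic and independent of $\tau$. Each $L_x$ is exponential with mean $1/v$, so that $\E[L_x^\alpha]=m$.
\item[(ii)] For each $x\ge0$, the variables $H_x$, $\tau_x$ and $L_x$ are independent.
\item[(iii)] For each $x\ge0$, the variable $Q_x$ is independent of $\tau_x$ and has the law of $Q_0$.
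\end{enumerate}
\end{lemma}

\begin{proof}
By the strong Markov property, the pieces
\[
\xi_x:=\big((Y_i-x,\be_i);\ \zeta_x\le i<\zeta_{x+1}\big),\qquad x\ge0,
\]
are i.i.d., and they are independent of $\tau$. There are measurable functions $F$ and $G$, not depending on $x$, such that
\[
L_x=F(\xi_x,\xi_{x+1},\dots),\qquad Q_x=G\big(\xi_x,\xi_{x+1},\dots;(\tau_{x+z})_{z\ne0}\big),
\]
while $H_x$ is a function of $\xi_0,\dots,\xi_{x-1}$ and $(\tau_z)_{z<x}$. This proves everything except the law of $L_x$. At each visit to $x$, the walk leaves for ever with probability $p(1-q/p)=v$. Hence $L_x$ is the sum of a geometric number, with mean $1/v$, of independent mean-one exponentials, and such a sum is exponential.
\end{proof}

\subsection{Occupation times}

The next two lemmas say that $X$ behaves almost as if it spent the time $\tau_xL_x$ at each site $x$ in a single visit.

\begin{lemma}\label{l:hitting}
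For every $n\ge0$, we have $\big|H_n-\sum_{x=0}^{n-1}\tau_xL_x\big|\le Q_0+Q_n$.
\end{lemma}

\begin{proof}
Let $R_x$ be the time spent by $X$ strictly to the left of $x$ after $H_x$. Every such passage is followed by a return to $x$, so $0\le R_x\le Q_x$. The total time spent in $(-\infty,n)$ equals both $H_n+R_n$ and $R_0+\sum_{x=0}^{n-1}\tau_xL_x$.
\end{proof}

\begin{lemma}\label{l:onevisit}
For $x\ge0$ and $s\ge0$, let $B_{x,s}$ be the event that exactly one of $\{X_s=x\}$ and $\{H_x\le s<H_x+\tau_xL_x\}$ occurs. Then, for all $u>0$,
\[
\P(B_{x,s}\mid\tau_x\ge u)\le \P(Q_0>\sqrt u)+1/\sqrt u .
\]
\end{lemma}

\begin{proof}
Let $a_1<\dots<a_K=\tau_xL_x$ be the partial sums of the successive holding times of $X$ at $x$, and put $r:=s-H_x$. On $B_{x,s}$, some $a_k$ lies in $[r-Q_x,r]$. Indeed, there are two cases.
\begin{itemize}
\item If $X_s=x$ and $r\ge a_K$, then $s$ precedes the final departure from $x$, which takes place at time $H_x+a_K+Q_x$. Hence $a_K\in[r-Q_x,r]$.
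\item If $X_s\ne x$ and $0\le r<a_K$, then the time spent at $x$ before $s$ is some $a_k\le r$. Since $a_k<a_K$, another visit to $x$ is still to come. Hence the time $r-a_k$ spent away from $x$ during $[H_x,s]$ is at most $Q_x$.
\end{itemize}
So $B_{x,s}$ implies that $Q_x>\sqrt u$ or that some $a_k$ lies in $[r-\sqrt u,r]$. The first event is handled by Lemma~\ref{l:structure}(iii). Given $(Y,\tau,H_x)$, the numbers $r$ and $K$ are fixed and the $a_k$ are distributed as the first $K$ points of a Poisson process of intensity $1/\tau_x$. The second event therefore has conditional probability at most $\sqrt u/\tau_x$, which is at most $1/\sqrt u$ when $\tau_x\ge u$.
\end{proof}

\section{Proof of Theorem \ref{t:scaling}}\label{s:scaling}

\begin{proposition}\label{p:fdd}
As the real parameter $N$ tends to infinity, the finite-dimensional distributions of $f_N(y):=H_{\lfloor yN^\alpha\rfloor}/N$, $y\ge0$, converge to those of $\sigma$.
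\end{proposition}

\begin{proof}
Fix $0=y_0<\dots<y_k$ and $\lambda_1,\dots,\lambda_k>0$. Put $n_j:=\lfloor y_jN^\alpha\rfloor$ and $\Delta_j:=N^{-1}\sum_{n_{j-1}\le x<n_j}\tau_xL_x$. By Lemmas~\ref{l:hitting} and~\ref{l:structure}(iii), $f_N(y_j)-f_N(y_{j-1})-\Delta_j\to0$ in probability. It is thus enough to find the joint limit law of the $\Delta_j$. Integrating out the depths gives
\begin{equation}\label{eq:laplace}
\E\Big[\exp\Big(-\sum_{j=1}^k\lambda_j\Delta_j\Big)\Big]
=\E\Big[\exp\Big(-\sum_{j=1}^k\ \sum_{n_{j-1}\le x<n_j}\psi(\lambda_jL_x/N)\Big)\Big].
\end{equation}
By the ergodic theorem, almost surely $\max_{0\le x<n_k}L_x\le\sum_{0\le x<n_k}L_x=O(N^\alpha)=o(N)$, so the arguments of $\psi$ tend to $0$ uniformly. Lemma~\ref{l:psi}, the ergodic theorem and \eqref{eq:const} now give, almost surely,
\[
\sum_{n_{j-1}\le x<n_j}\psi(\lambda_jL_x/N)
\sim\frac{\Gamma(1-\alpha)\lambda_j^\alpha}{N^\alpha}\sum_{n_{j-1}\le x<n_j}L_x^\alpha
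\longrightarrow\frac{(y_j-y_{j-1})\lambda_j^\alpha}{v^{\#}} .
\]
By bounded convergence, \eqref{eq:laplace} tends to $\exp(-\sum_j(y_j-y_{j-1})\lambda_j^\alpha/v^{\#})$, which is the joint Laplace transform of the increments of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scaling}]
Consider the nondecreasing unbounded functions $f:\Q_+\to\R_+$, with the topology of pointwise convergence, and put $f^{-1}(t):=\inf\{y\in\Q_+:f(y)>t\}$. The map $f\mapsto f^{-1}$, with values in $D([0,T])$ under the uniform norm, is continuous at every strictly increasing $f$. Indeed, for such an $f$, rationals $y<f^{-1}(t)$ satisfy $f(y)<t$ and rationals $y>f^{-1}(t)$ satisfy $f(y)>t$. Hence $\varphi_n\to f$ implies $\varphi_n^{-1}\to f^{-1}$ pointwise. The convergence is uniform on $[0,T]$ because these functions are monotone and $f^{-1}$ is continuous.

Proposition~\ref{p:fdd} says that $f_N\Rightarrow\sigma$ in this space, and $\sigma$ is almost surely strictly increasing. By the continuous mapping theorem, $f_N^{-1}\Rightarrow v^{\#}V_\alpha^{-1}$. Moreover, with $\overline X_t:=\max_{s\le t}X_s$, we have
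\[
f_N^{-1}(t)=N^{-\alpha}(\overline X_{tN}+1).
\]
This proves the theorem for $\overline X$ in place of $X$.

Finally, let $\overline Y_k:=\max_{i\le k}Y_i$ and $\eta>0$. Both $Y_k/k$ and $\overline Y_k/k$ tend to $v>0$, so $C_\eta:=\sup_k(\overline Y_k-Y_k-\eta\overline Y_k)$ is almost surely finite, and
\[
N^{-\alpha}\sup_{t\le T}\,(\overline X_{tN}-X_{tN})\le N^{-\alpha}C_\eta+\eta N^{-\alpha}\overline X_{TN}.
\]
Since $N^{-\alpha}\overline X_{TN}$ converges in law and $\eta$ is arbitrary, the left-hand side tends to $0$ in probability.
\end{proof}

\section{Proof of Theorem \ref{t:aging}}\label{s:aging}

For $h\ge1$ and $y>0$, define
\[
g_h(y):=m\,\E\big[(h-\sigma_y)^{-\alpha};\ \sigma_y<1\big],
\]
which is bounded in $y$ when $h>1$.

\begin{proposition}\label{p:onesite}
Fix $h>1$ and $y>0$, and write $x=x(t):=\lfloor yt^\alpha\rfloor$. Then
\begin{align}
\liminf_{t\to\infty}\,t^\alpha\,\P(X_t=x,\ X_{th}=x)&\ge g_h(y),\label{eq:stay}\\
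\liminf_{t\to\infty}\,t^\alpha\,\P(X_t=x,\ X_{th}\ne x)&\ge g_1(y)-g_h(y).\label{eq:leave}
\end{align}
\end{proposition}

\begin{proof}
Let $A_t$ be the event in \eqref{eq:stay} and $I:=(h,\infty)$, or let $A_t$ be the event in \eqref{eq:leave} and $I:=(1,h)$. In both cases,
\begin{equation}\label{eq:inclusion}
\Big\{\frac{H_x}{t}<1,\ \ \frac{H_x}{t}+\frac{\tau_x}{t}L_x\in I\Big\}\subset A_t\cup B_{x,t}\cup B_{x,th}.
\end{equation}
Fix $\delta>0$ and condition on $\{\tau_x\ge\delta t\}$, an event of probability $\sim(\delta t)^{-\alpha}$. By Lemma~\ref{l:onevisit}, the conditional probabilities of $B_{x,t}$ and $B_{x,th}$ tend to $0$. By Lemma~\ref{l:structure}, Proposition~\ref{p:fdd} and \eqref{eq:tail}, the conditional law of $(H_x/t,\tau_x/t,L_x)$ converges to the law of a triple $(\sigma_y,U,L)$ of independent variables, where $U$ has density $\delta^\alpha\alpha u^{-\alpha-1}$ on $[\delta,\infty)$ and $L$ has the law of $L_0$. The left-hand side of \eqref{eq:inclusion} says that $(H_x/t,\tau_x/t,L_x)$ belongs to a fixed open set. The portmanteau theorem therefore yields
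\[
\liminf_{t\to\infty}\,t^\alpha\,\P(A_t)\ge\int_\delta^\infty\P(\sigma_y<1,\ \sigma_y+uL\in I)\,\alpha u^{-\alpha-1}\dd u .
\]
Let $\delta\downarrow0$. For every $b>0$,
\[
\int_0^\infty\P(uL>b)\,\alpha u^{-\alpha-1}\dd u=\E[(L/b)^{\alpha}]=m\,b^{-\alpha}.
\]
Conditioning on $\sigma_y$ and taking $b=h-\sigma_y$ and $b=1-\sigma_y$, we see that the lower bound becomes $g_h(y)$ for $I=(h,\infty)$, and $g_1(y)-g_h(y)$ for $I=(1,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aging}]
The two measures $\int_0^\infty\P(\sigma_y\in\mathrm{d}s)\dd y$ and $v^{\#}s^{\alpha-1}\dd s/\Gamma(\alpha)$ coincide, because both have Laplace transform $v^{\#}\lambda^{-\alpha}$. Using \eqref{eq:const} and then the substitution $s=hz$, we get for every $h\ge1$
\begin{align*}
\Pi(h):=\int_0^\infty g_h(y)\dd y
&=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^1s^{\alpha-1}(h-s)^{-\alpha}\dd s\\
&=\frac{\sin(\alpha\pi)}{\pi}\int_0^{1/h}z^{\alpha-1}(1-z)^{-\alpha}\dd z .
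\end{align*}
In particular $\Pi(1)=1$, by the beta integral.

Now fix $h>1$. Summing over the nonnegative values of $X_t$ gives
\begin{align*}
\P(X_{th}=X_t)&\ge\int_0^\infty t^\alpha\,\P\big(X_t=\lfloor yt^\alpha\rfloor,\ X_{th}=\lfloor yt^\alpha\rfloor\big)\dd y,\\
\P(X_{th}\ne X_t)&\ge\int_0^\infty t^\alpha\,\P\big(X_t=\lfloor yt^\alpha\rfloor,\ X_{th}\ne\lfloor yt^\alpha\rfloor\big)\dd y .
\end{align*}
By Fatou's lemma and Proposition~\ref{p:onesite},
\[
\liminf_{t\to\infty}\P(X_{th}=X_t)\ge\Pi(h),\qquad
\liminf_{t\to\infty}\P(X_{th}\ne X_t)\ge1-\Pi(h).
\]
The two events are complementary, so $\P(X_{th}=X_t)\to\Pi(h)$.
\end{proof}

\begin{remark}
The proof also gives a local limit theorem. The function $\rho_t(y):=t^\alpha\,\P(X_t=\lfloor yt^\alpha\rfloor)$ is a probability density on $\R$, and so is $g_1$, extended by zero. Adding \eqref{eq:stay} and \eqref{eq:leave} gives $\liminf_t\rho_t\ge g_1$. Hence
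\[
\int_\R|\rho_t-g_1|\dd y=2\int_\R(g_1-\rho_t)^+\dd y\longrightarrow0
\]
by dominated convergence. By Theorem~\ref{t:scaling}, $g_1$ is the density of $v^{\#}V_\alpha^{-1}(1)$.
\end{remark}

\end{document}
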